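\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,parskip}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}\newcommand{\C}{\mathbb C}
\newcommand{\TT}{\mathbb T}\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cX}{\mathcal X}\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}\newcommand{\cV}{\mathcal V}
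\newcommand{\cQ}{\mathcal Q}\newcommand{\cI}{\mathcal I}
\newcommand{\fc}{\mathfrak c}\newcommand{\fl}{\mathfrak l}
\newcommand{\ft}{\mathfrak t}\newcommand{\fh}{\mathfrak h}
\newcommand{\sW}{\mathsf W}\newcommand{\sP}{\mathsf P}
\newcommand{\PW}{\mathrm{PW}}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Pic}{Pic}

\title{The smooth projective varieties which satisfy $P=W$ for all reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all smooth complex projective varieties for which $P=W$ holds in the ordinary cohomology of the component of the trivial $G$-local system, for every connected reductive group $G$. This replaces the nilpotency hypothesis of Bolognese, Felisetti, Gross, K\"uronya, Nam and Ulirsch by a necessary and sufficient condition, expressed through the Green--Lazarsfeld set and the holonomy Lie algebra. The answer includes one exceptional class, modelled on bielliptic surfaces with $2K\sim0$, whose moduli spaces can be reducible and carry non-trivial filtrations.
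\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Local systems on a projective manifold have two moduli spaces, which share their topology but not their algebraic structure. Let $X$ be a connected smooth complex projective variety and $G$ a connected complex reductive group. Write $M^G_{\mathrm{Betti}}(X)$ for the connected component of the trivial representation in $\Hom(\pi_1(X),G)/\!\!/G$, and $M^G_{\mathrm{Dol}}(X)$ for the connected component of the trivial object in the moduli space of semistable $G$-Higgs bundles. Non-abelian Hodge theory \cite{Hit87,Sim92,Sim94} gives a homeomorphism between them, and we call the common space $M^G(X)$.

The Betti structure puts a weight filtration $W_\bullet$ on $H^*(M^G(X),\Q)$. The Dolbeault structure comes with the proper Hitchin map $h\colon M^G(X)\to\cA$ to an affine space, and hence with a perverse filtration $P_\bullet$. We write $\PW(X,G)$ for the statement
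\[
P_kH^*(M^G(X),\Q)=W_{2k}H^*(M^G(X),\Q)=W_{2k+1}H^*(M^G(X),\Q)\quad\text{for all }k\in\Z .
\]

An identity of this form was conjectured by de Cataldo, Hausel and Migliorini \cite{dCHM12} for the smooth twisted moduli spaces of a curve, and proved for $\GL_n$ in \cite{MS24,HMMS,MSY25}. Su \cite{Su26} recently treated all reductive groups on punctured curves with generic local monodromy, in intersection cohomology. The analogue for compact curves has been announced by Fu, see \cite[\S1]{HS26}. The ordinary cohomology of the singular moduli spaces of a curve was studied by Felisetti and Mauri \cite{FM22}, who proved the identity for $\GL_n$ and $\SL_n$ in genus one, and in genus two for $n=2$; see also \cite[\S5.5]{Mau21}.

\subsection*{$P=W$ in higher dimension}
Abelian varieties were treated for $G=\GL_n$ in \cite{BKU23}. The closest predecessor of this paper is the theorem of Bolognese, Felisetti, Gross, K\"uronya, Nam and Ulirsch \cite[Theorem A]{BF+}: if $\pi_1(X)$ is nilpotent, or becomes so after its elements of finite order are killed, then $\PW(X,G)$ holds for all $G$. They show that $M^G(X)$ is then homeomorphic to a finite quotient of a torus, so that both filtrations are given by the cohomological degree. Here we find all varieties for which the conclusion of their theorem is true.

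\subsection*{Toral varieties and cohomological $P=W$}
Let $q(X)=h^0(X,\Omega^1_X)$, and let $\TT(X)\cong(\C^*)^{2q(X)}$ be the identity component of $\Hom(\pi_1(X),\C^*)$. Put
\[
\Sigma(X)=\{\chi\in\TT(X)\setminus\{1\}:H^1(X,\chi)\neq0\}.
\]
The \emph{holonomy Lie algebra} $\fh(X)$ is the free Lie algebra on $H_1(X,\C)$ modulo the ideal generated by the image of $H_2(X,\C)\to\bigwedge^2H_1(X,\C)$. We call $X$ \emph{toral} if
\begin{enumerate}
\item[(T1)] $\Sigma(X)=\emptyset$, and
\item[(T2)] every finite-dimensional quotient of $\fh(X)$ is solvable.
\end{enumerate}
We say that $X$ is \emph{of bielliptic type} if $q(X)=1$ and $X$ has a toral \'etale double cover $X'$ with $q(X')=2$. Both notions depend only on $\pi_1(X)$.

\begin{maintheorem}\label{thm:main}
For a smooth complex projective variety $X$ the following are equivalent.
\begin{enumerate}[(1)]
\item $\PW(X,G)$ holds for every connected complex reductive group $G$.
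\item $\PW(X,G)$ holds for $G=\Sp_4$ and for all the groups $\GL_n$ and $\SL_n$.
\item $X$ is toral or of bielliptic type.
\end{enumerate}
\end{maintheorem}

The varieties covered by \cite{BF+} are toral. Often the criterion involves local systems of rank one only.

\begin{maincorollary}\label{cor:GL}
If $q(X)\geq2$ and the Albanese map of $X$ is surjective, or if $q(X)=2$, then $\PW(X,G)$ holds for all $G$ if and only if $\Sigma(X)=\emptyset$. If $q(X)=1$, it holds for all $G$ if and only if $\Sigma(X)=\emptyset$ or some \'etale double cover $X'$ has $q(X')=2$ and $\Sigma(X')=\emptyset$.
\end{maincorollary}

The identity can hold when $\pi_1(X)$ is a complex hyperbolic lattice with $q(X)>0$, and it can fail when $\pi_1(X)$ is virtually abelian.

\begin{maincorollary}\label{cor:examples}
\leavevmode
\begin{enumerate}[(1)]
\item $\PW(X,G)$ holds for all $G$ if $X$ is a product of Cartwright--Steger surfaces and varieties with nilpotent fundamental group.
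\item A bielliptic surface $X$ satisfies $\PW(X,G)$ for all $G$ if and only if $2K_X\sim0$.
\item $\PW(X,G)$ fails for some $G$ if $X$ is the product of a bielliptic surface and an elliptic curve, or if $X$ maps onto a curve of genus at least two.
\end{enumerate}
\end{maincorollary}

For toral varieties we reduce to the maximal torus, as in \cite{BF+}. For varieties of bielliptic type this reduction is false in general, and $P=W$ depends on the way in which the irreducible components of $M^G(X)$ meet. We control this by the Richardson--Springer monoid \cite{RS90} acting on the orbits of a symmetric subgroup on a flag variety. For the converse, we construct three kinds of cohomology classes whose weight is too large for the size of their support. As in \cite{BF+}, all statements concern the component of the trivial local system. When $X$ does not satisfy (3), we do not determine for which individual groups the identity still holds.

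\subsection*{Structure of the paper}
Section \ref{sec:perverse} contains the sheaf-theoretic tools, and Section \ref{sec:NAH} the local theory of the moduli spaces. In Section \ref{sec:positive} we prove (3)$\Rightarrow$(1). The implication (2)$\Rightarrow$(3) is prepared in Section \ref{sec:dimension} and proved in Section \ref{sec:converse}. The corollaries and an explicit example are in Section \ref{sec:examples}.

Varieties are reduced and may be reducible. Cohomology has rational coefficients unless other coefficients are indicated.

\section{Perverse filtrations and Cousin resolutions}\label{sec:perverse}

\subsection{Perverse filtration and supports}
Let $M=M^G(X)$ and $b=2\dim M-\dim(M\times_\cA M)$. With the normalization of \cite[\S1]{BF+},
\[
P_kH^d(M)=\operatorname{Im}\big(H^d(\cA,{}^{\mathfrak p}\tau_{\le k+b}Rh_*\Q)\to H^d(M)\big).
\]
The spectral data morphism gives the same filtration by \cite[Lemma 1.2]{BF+}, because its image is affine and proper over $\cA$, hence finite over $\cA$. By \cite[Theorem 4.1.1]{dCM10}, which applies to any constructible complex,
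\begin{equation}\label{eq:flag}
P_kH^d(M)=\ker\big(H^d(M)\to H^d(h^{-1}\Lambda)\big),
\end{equation}
where $\Lambda\subseteq\cA$ is a general affine subspace of codimension $k+b-d+1$.

\begin{lemma}\label{lem:support}
Assume $\PW(X,G)$ and put $\beta=\dim h(M)$. Let $c\in H^d(M)$ vanish on the complement of a closed subset whose image under $h$ lies in an algebraic set of dimension $\beta'$. Then $c\in W_{2(d+\beta'-\beta)}$.
\end{lemma}

\begin{proof}
By \eqref{eq:flag}, $1\in P_kH^0$ if and only if $k\ge\beta-b$. Since $1$ has weight zero, $b=\beta$. A general $\Lambda$ of codimension $\beta'+1$ misses the given algebraic set, so $c\in P_{d+\beta'-\beta}$.
\end{proof}

\subsection{Cousin resolutions}
For a variety $M$, let $\mathcal S(M)$ be the abelian category of constructible sheaves of $\Q$-vector spaces with finite monodromy on their strata. Call a sheaf \emph{elementary of dimension $a$} if it is an underived direct image $i_*\mathcal L$, where $i\colon U\to M$ is a smooth locally closed subvariety of pure dimension $a$ and $\mathcal L$ is a local system with finite monodromy. For example, $f_*\Q_Y$ is elementary if $Y$ is smooth and connected and $f$ is finite. A \emph{Cousin resolution of level $m$} of $\cF\in\mathcal S(M)$ is an exact sequence
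\[
0\to\cF\to\cK^0\to\dots\to\cK^m\to0
\]
with $\cK^j$ elementary of dimension $2(m-j)$. Note that dimensions drop by two.

\begin{lemma}\label{lem:cousin}
\leavevmode
\begin{enumerate}[(i)]
\item An elementary sheaf of dimension $a$ is injective in $\mathcal S(M)$, and receives no non-zero map from a sheaf supported in dimension $<a$.
\item The existence of a Cousin resolution of level $m$ depends only on the analytic germs of $(M,\cF)$, and passes to direct summands. If $f$ is finite, $\cF$ has such a resolution if and only if $f_*\cF$ has one.
\end{enumerate}
\end{lemma}

\begin{proof}
The sheaf $i_*\mathcal L$ does not change if $U$ is replaced by a dense Zariski open subset. So in $\Hom(\cF,i_*\mathcal L)=\Hom(\cF|_U,\mathcal L)$ we may assume that $\cF|_U$ is a local system. Maschke's theorem gives (i).

If $\cF$ is supported in dimension $\le2m$, put $I_m(\cF)=i_*i^*\cF$, where $U$ is a small dense Zariski open subset of the $2m$-dimensional part of the support. In a Cousin resolution we must have $\cK^0=I_m(\cF)$. Thus one exists if and only if $\cF$ is supported in dimension $\le 2m$, the map $\cF\to I_m(\cF)$ is injective, and its cokernel has a resolution of level $m-1$. The functor $I_m$ is additive, can be computed analytically locally, and commutes with the exact faithful functor $f_*$. Now (ii) follows by induction.
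\end{proof}

Consider an arrangement of linear hyperplanes in a real vector space $\fc_\R$. An \emph{arrangement sheaf} $F$ consists of finite-dimensional vector spaces $F_E$, indexed by the intersections $E$ of hyperplanes (including $\fc_\R$), and compatible maps $F_E\to F_{E'}$ for $E\subseteq E'$. It defines a sheaf $F_\R$ on $\fc_\R$, whose stalk at $x$ is $F_E$ for the smallest $E$ containing $x$. Using the subspaces $E\otimes_\R\C^2$, it defines in the same way a sheaf $F_{\C^2}$ on $\fc_\R\otimes_\R\C^2$.

\begin{lemma}\label{lem:arrangement}
Suppose that $F_E=0$ for $\dim E>m$, and that the local cohomology $H^i_x(F_\R)$ vanishes for all $x\in\fc_\R$ and $i<m$. Then $F_{\C^2}$ has a Cousin resolution of level $m$.
\end{lemma}

\begin{proof}
Let $I$ be the sum, over all $E$ of dimension $m$, of the constant sheaves on $E$ with fibre $F_E$. Suppose that $F\to I$ has a kernel, and choose a maximal $E$ at which it is non-zero. Then $\dim E<m$, and near a general $x\in E$ the sheaf $F_\R$ has a non-zero section supported on $E$. As $F_\R$ is locally pulled back from a slice transverse to $E$, this gives $H_x^{\dim E}(F_\R)\ne0$, a contradiction. So $F\subseteq I$. Since $H^i_x(I_\R)=0$ for $i\neq m$, the quotient $I/F$ satisfies the hypotheses for $m-1$. Finally, $I_{\C^2}$ is elementary of dimension $2m$.
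\end{proof}

\section{Non-abelian Hodge correspondence and toral varieties}\label{sec:NAH}

Write $\pi=\pi_1(X)$ and $q=q(X)$. Let $\cX_G(X)$ be the whole character variety, whose points we regard as semisimple representations. We abbreviate $\cX_n=\cX_{\GL_n}$ and $M_n=M^{\GL_n}$. We use the following known results.

\textbf{(F1)} The correspondence with Higgs bundles is a homeomorphism on all of $\cX_G(X)$, functorial in $X$ and $G$, and $h$ is proper \cite{Sim92,Sim94}. A homeomorphism of complex varieties matches irreducible components \cite[Lemma A.8]{GauLipman}. So these are the same on both sides, and are stable under the action of $\C^*$ which scales the Higgs field.

\textbf{(F2)} An inclusion of reductive groups induces a finite morphism of character varieties \cite{Vin96}. In particular, direct sum is finite. Hence each irreducible component of $\cX_n(X)$ is the image under direct sum of a product of irreducible components whose general points are simple.

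\textbf{(F3)} The germ of $\cX_G(X)$ at $\rho$ is isomorphic to the germ at $0$ of $\cQ_\rho/\!\!/Z_G(\rho)$, where
\[
\cQ_\rho=\{a\in H^1(X,\ad\rho):[a,a]=0\}
\]
(\cite{GM88}, \cite[\S10]{Sim94}). In particular its dimension is at most $h^1(X,\ad\rho)$. The solutions of $[a,a]=0$ in $H^1(X,\C)\otimes\fl$, for a Lie algebra $\fl$, are the homomorphisms $\fh(X)\to\fl$.

\textbf{(F4)} The set $\Sigma(X)\cup\{1\}$ is a finite union of torsion translates of subtori \cite{Sim93}. If $q>0$ and it equals $\TT(X)$, then $q\ge2$ and $X$ maps with connected fibres onto a curve of genus $q$ \cite{Ara97}.

Let $T\subseteq G$ be a maximal torus of dimension $r$, with Weyl group $\sW$. Then $M^T(X)$ is a torus of dimension $2qr$. Part (i) below extends \cite[Proposition 2.1]{BF+}.

\begin{lemma}\label{lem:toral}
\leavevmode
\begin{enumerate}[(i)]
\item If $X$ is toral, then $M^T(X)/\sW\to M^G(X)$ is finite and bijective.
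\item If $X$ satisfies \textup{(T2)}, then every point of $\cX_n(X)$ near the trivial representation is a sum of characters near $1\in\TT(X)$.
\item If \textup{(T2)} fails, then for some $n\geq2$ the trivial representation lies on an irreducible component of $\cX_n(X)$ whose general point is simple.
\end{enumerate}
\end{lemma}

\begin{proof}
The map in (i) is finite, and it is injective because tuples in $T$ which are conjugate in $G$ are conjugate under $\sW$. Let $\rho\in M^T(X)$ have centralizer $\fl$ in $\operatorname{Lie}G$. By (T1), $H^1(X,\ad\rho)=H^1(X,\C)\otimes\fl$. By (T2), each $a\in\cQ_\rho$ takes values in a Borel subalgebra of $\fl$, so its orbit closure meets $H^1(X,\C)\otimes\ft$. By (F3) the germ of $M^G(X)$ at $\rho$ is irreducible of dimension $2qr$, so it is covered by $M^T(X)$. The image of $M^T(X)$ is thus open and closed. This proves (i). It also proves (ii), since (T1) is not needed when $\rho$ is trivial.

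If (T2) fails, $\fh(X)$ has a simple module of some finite dimension $n\geq2$. Then $\cQ_1/\!\!/\GL_n$ is strictly larger than the image of $H^1(X,\C)\otimes\ft$, so it is not irreducible of dimension $2qn$. Hence some component through the trivial representation does not consist of sums of characters from $\TT(X)$. Its factors in (F2) all contain the trivial representation, and one of them has rank at least two.
\end{proof}

\section{Cohomological $P=W$ in the toral and bielliptic cases}\label{sec:positive}

\subsection{Moduli spaces covered by tori}
A \emph{toric piece} of $M=M^G(X)$ is a $\C^*$-equivariant map $f\colon Y\to M$ which is a finite morphism for both algebraic structures, where $Y=M^{\Gm}(A)$ for an abelian variety $A$. On the Betti side $Y$ is a torus. On the Dolbeault side $Y=\Pic^0(A)\times V$ with $V=H^0(A,\Omega^1_A)$. Since $hf$ is proper, it is the projection to $V$ followed by a finite morphism $V\to\cA$.

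We need an observation which goes back to \cite{Sim93}: an irreducible Betti subvariety $Z\subseteq M^{\Gm}(A)$, closed and stable under $\C^*$, is a unitary translate of $M^{\Gm}(A')$ for a quotient $A'$ of $A$. Indeed, write $z=u\exp(v)$ with $u$ unitary and $v$ real. The Zariski closure of the orbit $\{u\exp(tv)\}_{t>0}$ is a coset of a subtorus. There are countably many subtori, so for very general $z\in Z$ this subtorus lies in the connected stabilizer $S$ of $Z$. Then $Z/S$ is unitary, hence a point. Stability under $\C^*$ says that $\operatorname{Lie}S$ is a Hodge substructure.

\begin{proposition}\label{prop:criterion}
Suppose that finitely many toric pieces cover $M=M^G(X)$, and that $\Q_M$ has a Cousin resolution $\cK^\bullet$ of some level $m$ on the Betti side. Then $\PW(X,G)$ holds.
\end{proposition}

\begin{proof}
Let $F^pH^d(M)$ be the image of $H^d(M,\cK^{\ge p})$. We identify both filtrations with $F^{d-k}H^d(M)$.

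\emph{Weights.} By the observation above, the irreducible components of fibre products of toric pieces are toric pieces. The usual construction by coskeleta therefore gives a proper hypercover $f_\bullet\colon Y_\bullet\to M$ in which each $Y_p$ is a finite disjoint union of toric pieces. The $f_p$ are finite, so $\cI^\bullet=f_{\bullet*}\Q$ is a resolution of $\Q_M$. Its spectral sequence $H^k(Y_p)\Rightarrow H^{p+k}(M)$ is one of mixed Hodge structures \cite[8.3.5]{Del74}, and $H^k(Y_p)$ is pure of weight $2k$. By Lemma \ref{lem:cousin}(i), $\cI^\bullet$ and $\cK^\bullet$ are injective resolutions. They are homotopy equivalent, and so define the same filtration on $H^d(M)$. Therefore
\[
W_{2k}H^d(M)=W_{2k+1}H^d(M)=F^{d-k}H^d(M).
\]

\emph{Perversities.} There are no non-zero maps $\cK^{j+1}\to\cK^j$, so the composite $\cK^\bullet\to\cI^\bullet\to\cK^\bullet$ is the identity. In degree $j$ only pieces of dimension $2(m-j)$ contribute to it, again by Lemma \ref{lem:cousin}(i). So $\cK^j$ is a summand of a sum of sheaves $f_*\Q_Y$ with $\dim Y=2(m-j)$. It follows that $R^kh_*\cK^j$ is a summand of a sum of finite direct images of $\Q_{\C^{m-j}}$. Thus $R^kh_*\cK^j[m-j]$ is perverse, and $H^i(\cA,R^kh_*\cK^j)=0$ for $i>0$.

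Apply $h_*$ to the Godement resolutions of the $\cK^j$. This gives a double complex $\mathcal D$ representing $Rh_*\Q$, whose $j$-th column represents $Rh_*\cK^j$. Let $\mathcal D_k\subseteq\mathcal D$ be obtained by applying the standard truncation $\tau_{\le k}$ to each column. Then $\mathcal D_k/\mathcal D_{k-1}$ is an iterated extension of the complexes $R^kh_*\cK^j[-j-k]$, all of which lie in perverse degree $m+k$. Hence $\mathcal D_k={}^{\mathfrak p}\tau_{\le m+k}Rh_*\Q$. The cover by toric pieces shows that $\dim M\times_\cA M=3m$, so $b=m$ and $P_kH^d(M)$ is the image of $H^d(\cA,\mathcal D_k)$.

The columns $j<d-k$ of $\mathcal D_k$ have hypercohomology in total degrees $<d$, so $P_kH^d\subseteq F^{d-k}H^d$. The columns $j\ge d-k$ of $\mathcal D/\mathcal D_k$ have hypercohomology in total degrees $>d$, which gives the opposite inclusion.
\end{proof}

\subsection{Symmetric pairs}
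Let $L$ be a connected reductive group of rank $r$, let $\sigma$ be an automorphism with $\sigma^2=1$, and put $K=(L^\sigma)^0$. Let $\mathcal N\subseteq\fl^2$ be the set of pairs contained in some $\sigma$-stable Cartan subalgebra. Writing $\fl=\mathfrak k\oplus\mathfrak p$ for the eigenspace decomposition, $\mathcal N$ is the set of commuting semisimple quadruples in $\mathfrak k^2\oplus\mathfrak p^2=\fl^2$.

The $K$-orbits in $\mathcal N$ are closed. Indeed, such a quadruple has a closed $L$-orbit in $\fl^4$, and a comparison of tangent spaces shows that each $K$-orbit in the intersection of this orbit with $\mathfrak k^2\oplus\mathfrak p^2$ is open in that intersection. There are finitely many $K$-classes of $\sigma$-stable Cartan subalgebras. So $\cC=\mathcal N/K$ is a closed subvariety of $\fl^2/\!\!/K$.

\begin{proposition}\label{prop:symmetric}
The sheaf $\Q_\cC$ has a Cousin resolution of level $r$.
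\end{proposition}

\begin{proof}
Fix a maximal torus $T\subseteq L$ with Lie algebra $\fc$ and Weyl group $\sW$, and a Borel subgroup $\mathsf B\supseteq T$. For a set $I$ of simple reflections, let $\sP_I$ and $L_I$ be the standard parabolic and Levi subgroups.

\emph{Step 1: an arrangement sheaf.} Let $\widetilde\cC=\cC\times_{\fl^2/\!\!/L}\fc^2$, so that $\cC=\widetilde\cC/\sW$ as a topological space. Consider the finite set
\[
\cV=K\backslash\{g\in L:\Ad(g)\fc\text{ is $\sigma$-stable}\}/T.
\]
The map $\cV\times\fc^2\to\widetilde\cC$, $(g,\lambda)\mapsto(\Ad(g)\lambda,\lambda)$, is surjective. Hence $\widetilde\cC\to\fc^2$ is finite, and the direct image of $\Q$ is a $\sW$-equivariant subsheaf of the constant sheaf $\Q^\cV$. Its stalk at $\lambda$ consists of the functions on $\cV$ which depend only on $KgZ_L(\lambda)$. The Levi subgroup $Z_L(\lambda)$ is determined by the roots vanishing on $\lambda$. So this direct image is $F_{\C^2}$ for an arrangement sheaf $F$ on the root arrangement. By Lemmas \ref{lem:cousin} and \ref{lem:arrangement}, it suffices to show that $H^i_x(F_\R)=0$ for $i<r$.

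\emph{Step 2: the stalks.} We claim that two elements $g,g'$ representing points of $\cV$ satisfy $g'\in KgL_I$ if and only if $g'\in Kg\sP_I$. For $I=\emptyset$ this is the classical parametrization of $K\backslash L/\mathsf B$, see \cite{Mat79,RS90}. For the non-trivial direction, we may assume $g\sP_Ig^{-1}=g'\sP_Ig'^{-1}=:\sP$. Put $L_1=gL_Ig^{-1}$ and $L_2=g'L_Ig'^{-1}$. The groups $L_i\cap\sigma L_i$ are $\sigma$-stable Levi subgroups of $\sP\cap\sigma\sP$ which contain maximal tori of $L$. So there is a unique element $u$ in the unipotent radical of $\sP\cap\sigma\sP$ which conjugates the first to the second. By uniqueness $\sigma u=u$, and as $u$ is unipotent, $u\in K$. The Levi subgroups $uL_1u^{-1}$ and $L_2$ of $\sP$ share a maximal torus, so they are equal. Thus $(ug)^{-1}g'$ normalizes $\sP_I$ and $L_I$, and lies in $L_I$. This proves the claim.

Every Borel subgroup contains a $\sigma$-stable maximal torus \cite{RS90}, so $\cV=K\backslash L/\mathsf B$. Let $C_I$ be the face of the dominant chamber with stabilizer $\sW_I$. The stalk of $F_\R$ on $C_I$ is then
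\[
V_I=\Q^{K\backslash L/\sP_I}\subseteq V_\emptyset=\Q^{K\backslash L/\mathsf B}.
\]

\emph{Step 3: an exact complex.} For $v\in\cV$ let $v*I$ be the dense $(K,\mathsf B)$-double coset in the irreducible variety $v\sP_I$, and put $(e_I\phi)(v)=\phi(v*I)$. This is the Richardson--Springer action. The operator $e_I$ is an idempotent of $V_\emptyset$ with image $V_I$. It is the product of the $e_s$ along any reduced word for the longest element of $\sW_I$, because $\sP_I$ is the corresponding product of the $\sP_s$. So $V_\emptyset$ is a module over the $0$-Hecke algebra. We claim that for each $J$ the complex
\begin{equation}\label{eq:cube}
0\to V_J\to\bigoplus_{s\in J}V_{J\setminus s}\to\dots\to\bigoplus_{s\in J}V_{\{s\}}\to V_\emptyset
\end{equation}
of signed inclusions has cohomology only at its last term. The functors $V\mapsto e_IV$ are exact, so it suffices to check this for simple modules. These are one-dimensional, with each $e_s$ acting by $0$ or $1$ \cite{Nor79}. If some $e_s$ with $s\in J$ acts by $1$, the complex is acyclic. Otherwise only its last term is non-zero.

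\emph{Step 4: shelling.} By equivariance we may assume $x\in C_J$. Then $H^*_x(F_\R)$ is the compactly supported cohomology of $F_\R$ on the union of the faces $wC_I$ with $w\in\sW_J$ and $I\subseteq J$. Group these faces according to the shortest element $w$ of the coset $w\sW_I$. The group attached to $w$ consists of the faces $wC_I$ with
\[
I\subseteq J(w)=\{s\in J:\ell(ws)>\ell(w)\}.
\]
Adding the groups in order of increasing length gives a filtration by closed subsets. The compactly supported cohomology of the group attached to $w$ is computed by \eqref{eq:cube} for $J(w)$, with $V_\emptyset$ in degree $r$. So $H^*_x(F_\R)$ is concentrated in degree $r$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}, (3)$\Rightarrow$(1)}
We apply Proposition \ref{prop:criterion} to $M=M^G(X)$. If $X$ is toral, Lemma \ref{lem:toral}(i) shows that $f\colon M^T(X)\to M$ is a surjective toric piece and that $\Q_M=(f_*\Q)^\sW$ is elementary.

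Let $X$ be of bielliptic type. Put $\pi'=\pi_1(X')$ and choose $\tau\in\pi\setminus\pi'$. Let $\rho\in M$. By Lemma \ref{lem:toral}(i), $\rho|_{\pi'}$ is conjugate to a point of $M^T(X')$. So $L=Z_G(\rho(\pi'))^0$ has rank $r$, and $\sigma=\Ad\rho(\tau)$ is an automorphism of $L$ with $\sigma^2=1$. The group $K=(L^\sigma)^0$ is the identity component of $Z_G(\rho)$.

\emph{Toric pieces.} Since $L$ has a $\sigma$-stable maximal torus, $\rho$ is conjugate to a representation into $N_G(T)$ which lifts a homomorphism $w\colon\pi/\pi'\to\sW$. Up to $T$-conjugacy, the lifts of $w$ form a torsor under $H^1(\pi,T_w)$, where the subscript denotes twisting by $w$. This group has finitely many components. Its identity component is the torus attached to the polarizable weight one Hodge structure $H^1(X,X_*(T)_w)$. By polar decomposition in $N_G(T)$, each component of the torsor contains a unitary representation, which we take as origin. The corresponding Higgs bundles are the unitary bundles in that component together with a Higgs field in $H^0(X,\Omega^1_X\otimes\ft_w)$. By (F1) and (F2), the components which map to $M$ are toric pieces, and they cover $M$.

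\emph{Local structure.} By (T1) for $X'$, the space $H^1(X,\ad\rho)$ is the invariant part of $H^1(X',\C)\otimes\fl$. Both eigenspaces of the deck involution on $H^1(X',\C)$ have dimension two, so
\[
H^1(X,\ad\rho)=\mathfrak k^2\oplus\mathfrak p^2 .
\]
The cone $\cQ_\rho$ consists of those quadruples which define a homomorphism $\fh(X')\to\fl$. In particular it contains $\mathcal N$. Conversely, let $a\in\cQ_\rho$ have a closed $K$-orbit. Choose a $\sigma$-stable compact form of $L$ and invariant Hermitian metrics. By the Kempf--Ness theorem we may assume that the moment map for $K$ vanishes at $a$. The moment map for $L$ takes a $\sigma$-invariant value at $a$, so it vanishes too, and the $L$-orbit of $a$ is closed. By (T2) for $X'$, the quadruple $a$ lies in a Borel subalgebra. Having a closed orbit, it lies in a Cartan subalgebra. So $a\in\mathcal N$.

Thus $\cQ_\rho/\!\!/K=\cC$, and by (F3) the germ of $M$ at $\rho$ is the quotient of the germ of $\cC$ at $0$ by a finite group. By Proposition \ref{prop:symmetric} and Lemma \ref{lem:cousin}(ii), $\Q_M$ has a Cousin resolution of level $r$. \qed

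\section{Dimensions of irreducible components}\label{sec:dimension}

\subsection{$P=W$ implies equidimensionality}

\begin{lemma}\label{lem:H2}
If $C$ is a curve of genus $g\geq3$, then $H^2(\cX_n(C))$ has Hodge type $(2,2)$ for the Betti structure.
\end{lemma}

\begin{proof}
We may assume $n\geq2$. The variety $\cX=\cX_n(C)$ has rational singularities \cite{BS23}, and its smooth open set $\cX^s$ of simple representations has complement of codimension $\ge2$. So $H^2(\cX)$ injects into the cohomology of a resolution. There, a class vanishing on $\cX^s$ becomes a combination of exceptional divisors which is trivial on all contracted curves, hence zero by the negativity lemma. Thus $H^2(\cX)\subseteq H^2(\cX^s)$.

Let $\mathcal U$ be the moduli space of stable bundles of rank $n$ and degree $0$. The complement of $T^*\mathcal U$ in $\cX^s$ has codimension $\geq2$ \cite[Theorem II.6]{Fal93}, so $b_2(\cX^s)=b_2(\mathcal U)$. The stack of all bundles of rank $n$ and degree $0$ has $b_2=\binom{2g}2+2$ \cite{AB83}. Its stable locus has complement of codimension $\geq2$ and is a $\Gm$-gerbe over $\mathcal U$, so $b_2(\mathcal U)=\binom{2g}2+1$.

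Now pull back along the direct sum map $\TT(C)^n\to\cX$. The classes $\det^*H^2(\TT(C))$ together with a Dolbeault ample class span a subspace of dimension $\binom{2g}2+1$, because the ample class is non-zero on the fibres of the determinant. So $H^2(\cX)$ injects into $H^2(\TT(C)^n)$, which has type $(2,2)$.
\end{proof}

The first assertion of the next proposition is a form of the integrability of the Hitchin map in higher dimension, for which see Arapura \cite{AraII}. We include a proof that covers every component.

\begin{proposition}\label{prop:half}
Every irreducible component $Z$ of $\cX_n(X)$ has even dimension $2m$, and $\dim h(Z)=m$. Moreover $W_{4m-1}H^{2m}(Z)\neq H^{2m}(Z)$.
\end{proposition}

\begin{proof}
Choose a curve $C\to X$ of genus $\geq3$ which is surjective on fundamental groups, for instance a complete intersection in $X\times\mathbb P^2$. Restriction identifies $Z$ with a closed subset of $\cX_n(C)$ which is algebraic for both structures and stable under $\C^*$. By properness, $h(Z)$ is finite over the Hitchin base of $C$, so we may compute its dimension on $C$.

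We first show that $\dim h(Z)\le\frac12\dim Z$. By (F2) we may assume that the general point of $Z$ is simple. Let $U$ be the Dolbeault smooth locus of $Z\cap\cX^s$. It is a complex submanifold for both complex structures, hence hyperk\"ahler for Hitchin's $L^2$-metric. So the Dolbeault symplectic form is non-degenerate on $U$, and its Poisson bivector has constant norm.

The Hitchin map has coordinates $H=\int_C\mu\tr\theta^k$, where $\mu$ is a fixed $(0,1)$-form with values in $K_C^{1-k}$. Fix $z=(E,\theta)\in U$. By Simpson's estimate (see \cite[Proposition 2.1]{Moc16}), the supremum norm of $t\theta$ for the harmonic metric of $(E,t\theta)$ is $O(t)$ as $t\to+\infty$. Hence $|dH|=O(t^{k-1})$ at $tz$. If $H'$ is a coordinate of degree $l$, we get $\{H,H'\}(tz)=O(t^{k+l-2})$. On the other hand the symplectic form has weight one under $\C^*$, so $\{H,H'\}(tz)=t^{k+l-1}\{H,H'\}(z)$. All the brackets therefore vanish, which gives the inequality.

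Each fibre of $h|_Z$ is thus a projective variety of some dimension $m\geq\frac12\dim Z$. If $\xi\in H^2(\cX_n(C))$ is a Dolbeault ample class, then $\xi^m\neq0$ in $H^{2m}(Z)$. Since $Z$ is affine on the Betti side, $2m\le\dim Z$. So equality holds. By Lemma \ref{lem:H2}, $\xi^m$ has type $(2m,2m)$.
\end{proof}

\begin{corollary}\label{cor:equidim}
If $\PW(X,\GL_n)$ holds, then $M_n(X)$ is equidimensional.
\end{corollary}

\begin{proof}
Let $Z$ be a component of dimension $2m$ and $Z'$ the union of the others. Since $Z\cap Z'$ is affine of dimension $<2m$, every class in $H^{2m}(Z)$ extends to a class on $M_n(X)$ which vanishes on $Z'$. By Lemma \ref{lem:support} it lies in $W_{2(3m-\beta)}$. Proposition \ref{prop:half} gives $m\geq\beta$, and also $m=\dim h(Z)\le\beta$.
\end{proof}

\subsection{Consequences of linear growth}
A \emph{family} is a morphism $s\mapsto V_s$ from an irreducible variety to some $\cX_n(X)$. After a finite base change it is a direct sum of generically simple families. We call it \emph{moving} if none of these is constant. The next proof adapts the derivative argument of Green and Lazarsfeld \cite{GL87} to higher rank, using the Hodge index theorem.

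\begin{lemma}\label{lem:vanishing}
Suppose that $\dim M_n(X)=O(n)$. If $V_s$ and $V'_{s'}$ are moving families in $M_n(X)$ and $M_{n'}(X)$, then $\Ext^1(V_s,V'_{s'})=0$ for general $(s,s')$.
\end{lemma}

\begin{proof}
Replacing $X$ by $X\times\mathbb P^2$, we may assume $\dim X\geq2$. Fix a K\"ahler form $\omega$.

\emph{Step 1: Hodge theory.} Give semisimple local systems harmonic metrics. For a $(p,p')$-form $\alpha$ with values in $\Hom(U,U')$, put $\alpha^\dagger=i^{p'-p}\alpha^*$, where $\alpha^*$ is the conjugate adjoint. This antilinear isometry exchanges $D'=\partial+\theta^*$ and $D''=\bar\partial+\theta$, up to factors $\pm i$. By the K\"ahler identities \cite[\S2]{Sim92} it commutes with harmonic projection. So it acts on cohomology, with
\[
(xy)^\dagger=(-1)^{|x||y|}y^\dagger x^\dagger,\qquad x^{\dagger\dagger}=(-1)^{|x|}x.
\]
On $H^2$ consider the Hermitian form $B(x,y)=\int_X\tr(xy^\dagger)\,\omega^{\dim X-2}$. It is negative definite on primitive classes by the Hodge--Riemann relations. So for simple $U\not\cong U'$ it is negative definite on $H^2(X,\Hom(U,U'))$, and on $H^2(X,\End U)$ it is non-degenerate with exactly one positive direction. For classes $a,b$ of degree one, graded cyclicity of the trace gives
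\begin{equation}\label{eq:cyclic}
B(a^\dagger a,a^\dagger a)=-B(aa^\dagger,aa^\dagger),\qquad B(ba,ba)=B(b^\dagger b,aa^\dagger).
\end{equation}
Also $a^\dagger a\ne0$ for $a\neq0$, as one sees by pairing with $\omega$.

\emph{Step 2: vanishing of products.} Suppose the lemma fails. Then the two families have non-constant generically simple summands with generically non-zero $\Ext^1$. Choose $N$ general members of each summand. We call these $2N$ pairwise non-isomorphic simple local systems \emph{vertices}. An \emph{arrow} is a class in $\Ext^1$ from a vertex of one family to a vertex of the other, in either direction. Arrows are stable under $\dagger$.

At each vertex $U$ choose a non-zero Kodaira--Spencer class $v\in H^1(X,\End U)$ of its family. The dimensions of the $\Ext^1$ groups are locally constant at our general members, so every arrow extends to first order along $v$. Its product with $v$ therefore vanishes. For an arrow $a$ with source $U$ we get $av=0$ and $va^\dagger=0$, hence also $av^\dagger=0$.

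By \eqref{eq:cyclic}, one of the non-zero classes $vv^\dagger$, $v^\dagger v$, say $u_U$, satisfies $B(u_U,u_U)\geq0$, and $a^\dagger a$ is orthogonal to both. Hence $B(a^\dagger a,a^\dagger a)\le0$. The same applies to the arrow $a^\dagger$, so \eqref{eq:cyclic} forces equality. It follows that $a^\dagger a\in\C u_U$ and that $u_U$ is isotropic. Now let $a,b$ be composable arrows. If $ba$ joins distinct vertices, then $B(ba,ba)=0$ by \eqref{eq:cyclic}, so $ba=0$. If it goes from $U$ to $U$, then $ba\in\C u_U$ by polarization.

\emph{Step 3: a dimension count.} Let $\rho$ be the sum of the vertices, and $E\subseteq H^1(X,\ad\rho)$ the span of the arrows. The weights of the torus $Z(\rho)=(\C^*)^{2N}$ on $E$ are symmetric, so general orbits are closed and $\dim E/\!\!/Z(\rho)\geq2N^2-2N$. By Step 2, $\cQ_\rho\cap E$ is cut out by $2N$ invariant functions. By (F3), the character variety has dimension at least $2N^2-4N$ at $\rho$. Adding back the remaining summands, we get $\dim M_{N(n+n')}(X)\geq2N^2-4N$. This is a contradiction for large $N$.
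\end{proof}

Consider the condition
\begin{equation}\label{eq:linear}
q>0,\text{ and for all $n$ every irreducible component of $M_n(X)$ has dimension $2qn$.}
\end{equation}

\begin{proposition}\label{prop:T2}
Assume \eqref{eq:linear}. Let $X'\to X$ be a Galois \'etale cover of degree $e$ with $\Ind_{X'}^X1\in M_e(X)$. Then $\Sigma(X')$ is a finite set of torsion points, and $X'$ satisfies \textup{(T2)}.
\end{proposition}

\begin{proof}
Induction maps $M_n(X')$ to $M_{en}(X)$ with finite fibres, so Lemma \ref{lem:vanishing} applies to $X'$. If $\Sigma(X')\cup\{1\}$ contained a coset $\chi S$ of a non-trivial subtorus, the families $S$ and $\chi S$ would contradict that lemma. By (F4) this proves the first assertion.

Suppose that (T2) fails for $X'$. Lemma \ref{lem:toral}(iii) gives a generically simple family $V_s$ of rank $n\geq2$ with a trivial member. For general $s_1,\dots,s_k$ put $V=V_{s_1}\otimes\dots\otimes V_{s_k}$. Then $\Ind V\in M_{en^k}(X)$, so by \eqref{eq:linear} and (F3),
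\[
2qen^k\le h^1(X,\End\Ind V)=\sum_{\gamma\in\operatorname{Gal}(X'/X)}h^1\Big(X',\bigotimes_{i=1}^k V_{s_i}^*\otimes\gamma^*V_{s_i}\Big).
\]
Fix $\gamma$. By Schur's lemma, $V_s^*\otimes\gamma^*V_s$ has the form $N_s$ or $1\oplus N_s$, where the general $N_s$ has no trivial summand. Since the family $N_s$ has a trivial member, any constant summand would be trivial. So $N_s$ is moving. A tensor product of one or more of the $N_{s_i}$, with independent parameters, therefore has no trivial summand generically, and it is moving for the same reason. By Lemma \ref{lem:vanishing}, a general product of two or more of them has $H^1=0$. Expanding the tensor product, we find that the right hand side is $O(k)$. This is impossible for large $k$.
\end{proof}

\section{Failure of $P=W$ in the remaining cases}\label{sec:converse}

\subsection{Varieties fibred over a curve}

\begin{proposition}\label{prop:pencil}
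If $X$ satisfies condition \textup{(2)} of Theorem \ref{thm:main}, it has no map with connected fibres onto a curve $C$ of genus $g\geq2$.
\end{proposition}

\begin{proof}
Suppose there is one. Then $\pi$ is an extension of the orbifold group $\pi^{\mathrm{orb}}$ of $C$ by a finitely generated group $\Delta$ \cite[Lemma 4.2]{CKO03}, and the kernel of $\pi^{\mathrm{orb}}\to\pi_1(C)$ is generated by torsion elements. The variety $\cX_n(C)\subseteq M_n(X)$ is irreducible of dimension $2(g-1)n^2+2$ \cite[\S11]{Sim94}.

\emph{Step 1: $M_n(X)=\cX_n(C)$ for all $n$.} Otherwise some component $Z$ meets $\cX_n(C)$ without being contained in it. By (F2), after changing $n$, we may assume that its general point $V$ is simple. If $V$ were trivial on $\Delta$, all of $Z$ would be. The eigenvalues of torsion elements of $\pi^{\mathrm{orb}}$ would be constant on $Z$, hence equal to $1$, and so $Z\subseteq\cX_n(C)$. Therefore $V$ and $V^*$ have no $\Delta$-invariants.

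Let $U\in\cX_N(C)$ be simple. By inflation-restriction, $H^1(X,V\otimes U^*)$ embeds in the space $\Hom_\pi(U,H^1(\Delta,V))$, which is zero for large $N$. Likewise $H^1(X,V^*\otimes U)=0$. Moreover
\[
h^1(X,\End U)\le h^1(C,\End U)+\dim\Hom_\pi\big(U,U\otimes H^1(\Delta,\C)\big)\le2(g-1)N^2+2+b_1(\Delta).
\]
So $M_{n+N}(X)$ has dimension at most $2(g-1)N^2+O(1)$ at $V\oplus U$. For large $N$ this is less than $\dim\cX_{n+N}(C)$, contradicting Corollary \ref{cor:equidim}.

Now let $G=\Sp_4$. By Step 1, $M:=M^G(X)$ equals $M^G(C)$, so $\dim h(M)=d:=10(g-1)$. A semisimple representation with infinite centralizer factors through one of the Levi subgroups $\GL_2$ and $\SL_2\times\Gm$. Both have Hitchin bases of dimension $4g-3$ on $C$.

\emph{Step 2: a class for the free group.} Let $p\colon G^g\to\mathcal Y=G^g/\!\!/G$. The variety $\mathcal Y$ is affine of dimension $d$. Its locus $\mathcal Y'$ of points with infinite centralizer has dimension $4g-3\le d-2$, so $H^d(\mathcal Y,\mathcal Y')=H^d(\mathcal Y)$. By Luna's slice theorem, the stalks of $R^ip_*\Q$ are the cohomology groups of the closed orbits. These are affine of dimension $\le10$, with equality exactly off $\mathcal Y'$. So $R^ip_*\Q=0$ for $i>10$. As $G$ is connected, $R^{10}p_*\Q$ is the extension by zero of the constant sheaf $H^{10}(G)$ on $\mathcal Y\setminus\mathcal Y'$. By Artin vanishing, the Leray spectral sequence gives
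\[
H^{10g}(G^g)\cong H^d(\mathcal Y)\otimes H^{10}(G).
\]
This is an isomorphism of mixed Hodge structures, because the standard truncations lift to complexes of mixed Hodge modules \cite[4.6]{Sai90}. The degrees of $\Sp_4$ are $2$ and $4$, so $H^{10}(G)=\Q(-6)$. Hence $H^d(\mathcal Y)$ is spanned by a non-zero class $c_0$ of weight $12(g-1)$.

The class $c_0$ vanishes in $H_G^*(G^g)$. Indeed, $H^*(G^g)$ and $H^*(T^g)$ have the same total dimension, so $H^*_G(G^g)\to H^*_T(T^g)$ is injective by the localization theorem. But $T^g$ maps to $\mathcal Y'$, where $c_0$ vanishes.

\emph{Step 3.} The group $\pi_1(C)$ retracts onto a free subgroup of rank $g$, so $\mathcal Y$ is a retract of $M$ on the Betti side. The pullback $c\in H^d(M)$ of $c_0$ is therefore not in $W_{12(g-1)-1}$. It vanishes in the equivariant cohomology of the representation variety. Hence it vanishes on the open subset of $M$ with finite centralizers, over which equivariant cohomology is the cohomology of the quotient. Lemma \ref{lem:support} gives $c\in W_{2(4g-3)}$. Since $8g-6<12(g-1)$, this is a contradiction.
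\end{proof}

\subsection{Isolated Green--Lazarsfeld characters}

\begin{proposition}\label{prop:loop}
Assume \eqref{eq:linear}, and $\PW(X,\SL_n)$ for all $n$. Let $X'\to X$ be a cover of degree $e$ of one of the following kinds:
\begin{itemize}
\item $e=1$ and $X'=X$;
\item $e=2$, the cover is defined by an element of order two in $\TT(X)$, and $q=1$, $q(X')=2$.
\end{itemize}
If $\Sigma(X')\ne\emptyset$, then $e=q=1$, and $\Sigma(X)$ contains an element of order two whose double cover has irregularity $2$.
\end{proposition}

\begin{proof}
Put $\TT'=\TT(X')$ and $q'=q(X')=eq$. If $e=2$, let $\sigma$ be the deck involution and $\Pi\subseteq\TT'$ the two-dimensional subtorus on which $\sigma$ acts by inversion. If $e=1$, let $\sigma=\mathrm{id}$ and $\Pi=\{1\}$. Put $a=\dim\Pi=2(e-1)$. In both cases $\Pi$ is the identity component of the kernel of the norm $\Nm\colon\TT'\to\TT(X)$. Recall that $\det\Ind V$ equals $\Nm(\det V)$ up to a sign character which depends only on the rank of $V$.

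By Proposition \ref{prop:T2}, $\Sigma(X')$ consists of torsion points. Choose $\chi\in\Sigma(X')$ of minimal order $k$, and let $X''\to X'$ be the associated cyclic cover, with group $\Gamma$. Let $\Theta\subseteq\TT(X'')$ be the subtorus with Lie algebra $\bigoplus_{0<j<k}H^1(X',\chi^j)\neq0$. By minimality of $k$, no element of $\Gamma\setminus\{1\}$ fixes a non-zero vector in $\operatorname{Lie}\Theta$.

The representation $\Ind_{X''}^X1$ lies in $M_{ek}(X)$. Divide a path from the trivial representation to it by a continuous $ek$-th root of the determinant. This produces a torsion character $\psi_0\in\TT(X)$ such that
\[
y=\psi_0\otimes(1\oplus\chi\oplus\dots\oplus\chi^{k-1})\in\cX_k(X')
\]
satisfies $\Ind_{X'}^Xy\in M:=M^{\SL_{ek}}(X)$. Let $D$ be the connected component of $y$ in the set $\{V\in\cX_k(X'):\det V=\det y\}$, and define
\[
\Phi\colon\Pi\times D\to M,\qquad(p,V)\mapsto\Ind_{X'}^X(p\otimes V).
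\]
Let $A\subseteq\cX_k(X')$ be the set of sums of characters from $\TT'$.

\emph{Step 1: the germ at $y$.} The cover of $X'$ defined by $\langle\chi,\sigma\chi\rangle$ is Galois over $X$ and satisfies the hypothesis of Proposition \ref{prop:T2}. Its holonomy Lie algebra surjects onto $\fh(X'')$, so $X''$ satisfies (T2). By Lemma \ref{lem:toral}(ii), if $V$ is near $y$, then $\psi_0^{-1}V$ restricts on $X''$ to a sum of characters near $1$. If one of them, $\lambda$, has trivial stabilizer in $\Gamma$, then $V=\psi_0\Ind_{X''}^{X'}\lambda$ is simple. Otherwise they all come from $\TT'$, and $V\in A$.

So near $y$ the variety $\cX_k(X')$ has two branches, $A$ and $\psi_0\Ind_{X''}^{X'}\TT(X'')$, which meet along $\TT'\otimes y$. Consequently a punctured neighbourhood of $y$ in $D$ is the disjoint union of two open sets, the \emph{reducible side} and the \emph{simple side}.

\emph{Step 2: passing to $X$.} Let $e=2$, let $p\in\Pi$ be non-torsion, and put $V=p\otimes y$. All characters in $\Hom(V,\sigma V)$ are non-torsion, so this local system has $H^0=H^1=0$. The representation $\Ind V$ takes values in $H=\GL_k\wr\Z/2$, and
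\[
H^1(\pi,\mathfrak{gl}_{2k}/\operatorname{Lie}H)=H^1(X',\Hom(V,\sigma V))=0.
\]
By Stowe's stability theorem \cite{Sto81}, applied to the action of $\pi$ on $\GL_{2k}/H$, every nearby representation is induced from one near $V$. The latter is unique, since $V$ and $\sigma V$ have no common summand. So $\Ind_{X'}^X$ is a local homeomorphism at $V$, and $\Phi$ is one at $(p,y)$. For $e=1$ these statements are trivially true at $p=1$. Applying \eqref{eq:linear} to the second branch of Step 1, we obtain $2q'+\dim\Theta=2qek$, that is,
\begin{equation}\label{eq:theta}
\dim\Theta=2q'(k-1).
\end{equation}

\emph{Step 3: a loop in $D$.} Let $\gamma\in\Gamma$ have prime order $\ell$. It has $|\det(1-\gamma)|=\ell^{\dim\Theta/(\ell-1)}$ fixed points on $\Theta$, all killed by $\ell$. We claim that one of them, $\lambda$, does not come from $\TT'$. If $k>\ell$, there are more than $\ell^{2q'}$ of them by \eqref{eq:theta}, while the image of $\TT'$ has only $\ell^{2q'}$ points killed by $\ell$. If $k=\ell$, there are exactly $\ell^{2q'}$. But then a character $\phi\in\TT'$ whose pullback lies in $\Theta$ satisfies $\phi^\ell=1$, by taking norms, and $\chi$ pulls back to $1$. So at most $\ell^{2q'-1}$ of them come from $\TT'$. This proves the claim.

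Put $y_1=\psi_0\Ind_{X''}^{X'}\lambda\in D\setminus A$. It is reducible, say $y_1=V_1\oplus V_2$ with ranks $\delta k_1$ and $\delta k_2$, where $k_1,k_2>0$ are coprime. Let $\ell'$ be a prime factor of $k_1+k_2$. The group $\Pi\langle\chi\rangle$ has at most $\ell'^{\,a+1}<\ell'^{\,2q'}$ points killed by $\ell'$. So there is $\phi\in\TT'$ of order $\ell'$ with
\[
\psi:=\phi^{k_2}=\phi^{-k_1}\notin\Pi\langle\chi\rangle .
\]
Let $E\subseteq D$ be the Zariski closure of the set of $V$ for which $\Phi(\Pi\times\{V\})$ meets $\Phi(\Pi\times\{y\})$. Restricting to $X'$ shows that $E\subseteq A$ and $\dim E\le a$. The variety $A\cap D$ is the finite image of a torus of dimension $2q'(k-1)>a$. We can therefore form a loop $\mathcal L$ in $D$ from four paths:
\begin{enumerate}[(a)]
\item from $y$ to $y_1$ through simple representations, induced from a path in $\Theta$ whose interior avoids the finitely many points with non-trivial stabilizer;
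\item from $y_1$ to $\psi y_1$ along $\phi_t^{k_2}V_1\oplus\phi_t^{-k_1}V_2$, for a path $\phi_t$ from $1$ to $\phi$ in $\TT'$; this avoids $A$;
\item from $\psi y_1$ to $\psi y$, along the reverse of (a) twisted by $\psi$;
\item from $\psi y$ to $y$ inside $A\cap D$, with interior disjoint from $E$.
\end{enumerate}
The loop passes through $y$ once, from the reducible side to the simple side.

\emph{Step 4: a class on $M$.} Write $\Pi=\Pi_c\times\Pi_{>0}$ for the polar decomposition. Choose $p_0\in\Pi_c$, non-torsion if $e=2$. The map $\Phi$ embeds $S'=p_0\Pi_{>0}\times\{y\}$ as a closed subset $S\subseteq M$, and it is a local homeomorphism along $S'$. Hence $H^*_S(M)\cong H^*_{S'}(\Pi\times D)$. The indicator function of the simple side defines a class in $H^1_{\{y\}}(D)$. Multiply it by the Thom class of $p_0\Pi_{>0}\subseteq\Pi$, and let $c\in H^{a+1}(M)$ be the image of the product.

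We evaluate $c$ on the cycle $\Phi(\Pi_c\times\mathcal L)$. If $\Phi(p,V)\in S$ for a point of this cycle, then $V\in E$, so $V=y$ or $V=\psi y$. The characters in $V$ then have torsion ratios. As $p_0$ is non-torsion when $e=2$, restriction to $X'$ gives $pV\cong p_0y$ or $pV\cong\sigma(p_0y)$. For $V=\psi y$, either relation implies $\psi\in\Pi\langle\chi\rangle$, which is false. So $V=y$, and there are finitely many possibilities for $p$, including $p_0$. Near these points the maps $\Phi$ differ by twists by characters, and possibly by $\sigma$. These operations preserve the two sides. They act on $\Pi_c$ by translations or inversion, which preserve its orientation because $a$ is even. All the points thus count with the same sign, and the value of $c$ is non-zero.

So $\Phi^*c$ has a non-zero K\"unneth component in $H^a(\Pi)\otimes H^1(D)$, whose weights are $\geq2a$. Hence $c\notin W_{2a-1}$. On the other hand $c$ is supported on $\Phi(\Pi\times\{y\})$, whose Hitchin image has dimension $a/2$. Lemma \ref{lem:support} gives $a\le a+1+a/2-\beta$, that is, $\beta\le e$. The maximal torus of $\SL_{ek}$ shows that $\beta\geq q(ek-1)$. As $k\geq2$, this forces $e=q=1$ and $k=2$. Finally $q(X'')=2$ by \eqref{eq:theta}.
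\end{proof}

\subsection{Proof of Theorem \ref{thm:main}, (2)$\Rightarrow$(3)}
If $q=0$, then $X$ is toral. Let $q>0$. By Proposition \ref{prop:pencil} and (F4), $H^1(X,\chi)=0$ for general $\chi\in\TT(X)$. So a general sum $V$ of $n$ characters from $\TT(X)$ has $h^1(X,\End V)=2qn$, and $M_n(X)$ has dimension $2qn$ at $V$. Corollary \ref{cor:equidim} now gives \eqref{eq:linear}, and $X$ satisfies (T2) by Proposition \ref{prop:T2}.

If $\Sigma(X)=\emptyset$, then $X$ is toral. Otherwise, Proposition \ref{prop:loop} with $e=1$ shows that $q=1$ and that an element of order two in $\TT(X)$ defines a cover $X'$ with $q(X')=2$. The same proposition with $e=2$ shows that $\Sigma(X')=\emptyset$, and $X'$ satisfies (T2) by Proposition \ref{prop:T2}. So $X$ is of bielliptic type. Since (1)$\Rightarrow$(2) is trivial, this completes the proof of Theorem \ref{thm:main}. \qed

\section{Explicit examples and complements}\label{sec:examples}

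\begin{proof}[Proof of Corollary \ref{cor:GL}]
If the Albanese map is surjective, it is injective on cohomology. Then $\bigwedge^2H^1(X)\to H^2(X)$ is injective, $\fh(X)$ is abelian, and (T2) holds. If $q\le2$ and the Albanese map is not surjective, its image is a curve of genus two, and $\Sigma(X)\neq\emptyset$. So (T1) implies (T2) for all the varieties and covers in the statement.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
(1) A nilpotent group has no cohomology with coefficients in a non-trivial character. By formality \cite{DGMS75}, $\fh(X)$ is the graded Lie algebra of the lower central series of $\pi$, tensored with $\C$. So varieties with nilpotent fundamental group are toral. Killing the elements of finite order in $\pi$ changes neither $\Sigma(X)$ nor this Lie algebra, so the other varieties of \cite{BF+} are toral too.

The Cartwright--Steger surface is a ball quotient with $q=1$, and Stover \cite{Sto19} showed that all its finite abelian \'etale covers have $q=1$. By (F4) it satisfies (T1), and so it is toral. Products of toral varieties are toral by the K\"unneth formula.

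(2) A bielliptic surface has $q=1$, and its canonical cover is an abelian surface. The non-trivial characters of $\pi$ with $H^1\neq0$ are $\chi^{\pm1}$, where $\chi$ defines $K_X$. They factor through the fundamental group of the Albanese curve, so they lie in $\TT(X)$, and $X$ is not toral. A double cover with irregularity $2$ exists exactly when $\chi$ has order two. It is then the canonical cover, which is toral.

(3) In both cases $q\geq2$ and $\Sigma(X)\neq\emptyset$.
\end{proof}

\begin{example}
Let $X=(E\times F)/(\Z/2)$, where the generator acts by a translation on the elliptic curve $E$ and by $-1$ on the elliptic curve $F$. Then $\pi=\Z^2\rtimes\langle\tau,\nu\rangle$, where $\tau$ acts by $-1$ and $\nu$ is central. The space $M^{\SL_2}(X)$ consists of six copies of $(\C^*)^2/\pm1$. Four of them parametrize sums $\chi\oplus\chi^{-1}$, and are indexed by $\chi|_{\Z^2}\in\Hom(\Z^2,\pm1)$. The other two parametrize representations $\Ind\lambda$ with $\lambda(\tau^2)=-1$, and are indexed by $\lambda(\nu)=\pm1$. Each of the four meets each of the two in one point. Hence $H^1=\Q^3$ has weight $0$, and $H^2=\Q^6$ has weight $4$.

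The classes in $H^1$ are supported at the eight intersection points, so they vanish on a general Hitchin fibre and have perversity $0$. This agrees with Theorem \ref{thm:main}. Unlike in the toral case, classes of degree $d$ need not have weight $2d$.
\end{example}

\begin{remark}
By \cite[Remark 2.6]{BF+}, the proof of the geometric $P=W$ theorem \cite[Theorem C]{BF+} uses nilpotency only through the conclusion of Lemma \ref{lem:toral}(i). That theorem therefore holds for all toral varieties.
\end{remark}

\end{document}
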